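\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\def\Rw{\Rightarrow}
\def\p{\varphi}
\def\inv{^{-1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\per}{Per}

\newtheorem{T}{Theorem}[section]
\newtheorem{Lemma}[T]{Lemma}
\newtheorem{Corol}[T]{Corollary}

\newcommand{\proof}{\par\medbreak\noindent{\bf Proof}.\enspace}
\newcommand{\qed}{$\square$\par\bigbreak}

\title{Fixed and periodic points in graph groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodaro, Silva and Sykiotis proved that the free products of free abelian
groups are precisely the graph groups whose endomorphisms all have finitely
generated fixed point subgroups, and likewise for periodic points. A short
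elementary proof of this theorem is given. Train tracks, bounds on Kurosh
ranks and chain conditions are replaced by counting the edges of a graph and
by an observation on eigenvalues.
\end{abstract}

\section{Introduction}

Finite generation of the fixed point subgroup was established by Gersten
\cite{Ger} for automorphisms of free groups of finite rank. Goldstein and
Turner \cite{GT} found a short argument, valid for all endomorphisms, which
consists in orienting the edges of a coset graph, and Silva \cite{Sil}
adapted it to free products of cyclic groups. Automorphisms of free products
were treated by Collins and Turner \cite{CT}, and those of relatively
hyperbolic groups by Minasyan and Osin \cite{MO}.

Sharp bounds on the rank came with the train tracks of Bestvina and Handel
\cite{BH}, which were carried over to free products and graphs of groups in
\cite{CT2,Syk}. Passing to the stable image, Sykiotis \cite{Syk3} deduced
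that the fixed point subgroup of any endomorphism of a free product of $n$
finitely generated nilpotent groups has Kurosh rank at most $n$.

In \cite{RSS}, Rodaro, Silva and Sykiotis determined the graph groups for
which every endomorphism has a finitely generated subgroup of fixed points,
or of periodic points (Theorem \ref{main} below). The substantial half of
their theorem concerns free products of free abelian groups. For fixed points
they invoke the bound of \cite{Syk3}. For periodic points they apply it to
all the powers of the endomorphism, and conclude by a theorem on ascending
chains of subgroups of bounded Kurosh rank \cite{Syk2}. The later extensions
\cite{ASS,LZ} also go through bounds on Kurosh ranks.

Here we prove the whole theorem without these results. The only theorem on
subgroups that we quote is the classical one of Kurosh, and only for abelian
subgroups. For fixed points, we follow the idea of Goldstein and Turner. A
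factor of rank two or more fills the coset graph with cycles, so we replace
each orbit of each factor by a star with a suitably chosen centre. After
that, all but finitely many vertices have at most one outgoing edge. This
does not recover the bound of \cite{Syk3}, but no bound is needed: linear
algebra shows directly that the periodic points are the fixed points of a
single power of the endomorphism.

The ingredients of this last step are classical. We use a lemma in the manner
of Magnus \cite{Mag}, and control roots of unity among products of
eigenvalues as in Borel's neat subgroups \cite{Bor}; see also \cite{BL} for
the use of central filtrations against torsion in automorphism groups. Bounds
on periods were obtained by other methods for automorphisms of torsion-free
hyperbolic groups \cite{LL} and of toral relatively hyperbolic groups
\cite{Gue}. The easy half of the theorem rests, as in \cite{RSS}, on a
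well-known automorphism of $F_2 \times \Z$ (see \cite[Section 3]{LZ}). We
handle it with $2 \times 2$ matrices in place of rational languages.

\section{Preliminaries}

Maps are written on the right. For an endomorphism $\p$ of a group $G$, we
consider the subgroups
$$\fix\p = \{ g \in G \mid g\p = g \}, \qquad
\per\p = \bigcup_{m \geq 1} \fix\p^m.$$

A finite {\em independence alphabet} $(A,I)$ consists of the vertex set $A$
and the adjacency relation $I$ of a finite simple graph $\Gamma(A,I)$. Its
{\em graph group} is
$$G(A,I) = \langle A \mid ab = ba \mbox{ for } (a,b) \in I \rangle.$$
We write $\Delta_A$ for the equality relation on $A$, and
$\pi_a: G(A,I) \to \Z$ for the exponent sum in the letter $a$.

Now let $G = G_1 \ast \ldots \ast G_n$ be a free product. Each element has a
unique {\em normal form} $g_1 \cdots g_m$ $(m \geq 0)$, in which the
{\em syllables} $g_j$ are nontrivial elements of the factors and consecutive
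syllables lie in different factors. Let $R_i$ be the set of elements whose
normal form does not end with a syllable in $G_i$. In particular,
$1 \in R_i$.

By the Kurosh Subgroup Theorem (see \cite{LS}), any subgroup of $G$ is a free
product of a free group and of conjugates of subgroups of the factors. Hence
an abelian subgroup is cyclic or is contained in a conjugate of a factor. We
use this in the following form.

\begin{Lemma}
\label{syl}
Let $B$ be an abelian subgroup of $G = G_1 \ast \ldots \ast G_n$. There exist
$w \in G$ and a finite set $S \subseteq G$ such that, if $g_1 \cdots g_m$ is
the normal form of an element of $B$ and $1 \leq j \leq m$, then $g_j \in S$
or $g_1 \cdots g_{j-1} = w$.
\end{Lemma}

\proof
If $B \subseteq wG_iw\inv$, we may take $w \in R_i$. The nontrivial elements
of $B$ then have normal forms $wgw\inv$ with $g \in G_i$, and we let $S$
consist of the syllables of $w$ and $w\inv$.

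Otherwise $B$ is cyclic. Write a generator as $wvw\inv$, where $v$ has as few
syllables as possible. Then $v$ has at least two syllables. The first and the
last lie in different factors, for otherwise conjugation by the first would
shorten $v$. So every syllable of a power of $v$ is a syllable of $v$ or
$v\inv$. Now a syllable of a product $gh$ is a syllable of $g$, a syllable of
$h$, or a product of one of each. Hence only finitely many syllables occur in
the elements $wv^kw\inv$ $(k \in \Z)$, and we put them all in $S$.
\qed

The {\em augmentation ideal} $J$ of the group algebra $\Q G$ is the span of
the elements $g-1$ $(g \in G)$. The next fact is well known, and we prove it
by a matrix version of the argument of Magnus \cite{Mag}.

\begin{Lemma}
\label{mag}
Let $G$ be a free product of free abelian groups and let $g \in G$. If
$g - 1 \in J^k$ for every $k \geq 1$, then $g = 1$.
\end{Lemma}

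\proof
Suppose that $g$ has normal form $g_1 \cdots g_m$ with $m \geq 1$. For each
$j$, choose a homomorphism $f_j: G \to \Z$ with $g_jf_j \neq 0$ which
vanishes on the factors not containing $g_j$. We use matrices indexed by
$0,\ldots,m$, with matrix units $e_{ij}$. For $h$ in a factor of $G$, put
$$h\rho = 1 + \sum_{j=1}^m (hf_j)\, e_{j-1,j}.$$
On any given factor, one of $f_j, f_{j+1}$ vanishes, so $\rho$ is
multiplicative there. Thus $\rho$ extends to a representation of $G$ by upper
unitriangular matrices, and then linearly to $\Q G$. The matrices in $J\rho$
are strictly upper triangular, so $J^{m+1}\rho = 0$. But the $(0,m)$ entry of
$g\rho = (g_1\rho) \cdots (g_m\rho)$ is $(g_1f_1) \cdots (g_mf_m) \neq 0$.
Therefore $g - 1 \notin J^{m+1}$.
\qed

\section{Endomorphisms}

We can now prove the theorem of Rodaro, Silva and Sykiotis.

\begin{T}
\label{main}
{\rm \cite[Theorem 3.1]{RSS}}
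For a finite independence alphabet $(A,I)$ and $G = G(A,I)$, the following
are equivalent:
\begin{itemize}
\item[(i)] for all $\p \in \End G$, the group $\fix\p$ is finitely generated;
\item[(ii)] for all $\p \in \End G$, the group $\per\p$ is finitely
  generated;
\item[(iii)] the relation $I \cup \Delta_A$ is transitive;
\item[(iv)] every connected component of $\Gamma(A,I)$ is complete;
\item[(v)] $G = G_1 \ast \ldots \ast G_n$ for some free abelian groups $G_i$
  of finite rank.
\end{itemize}
\end{T}

\proof
(i) $\Rw$ (iii) and (ii) $\Rw$ (iii). If (iii) fails, there are distinct
letters $a,b,c$ with $(a,b),(b,c) \in I$ and $(a,c) \notin I$. Let $\p$ be
the endomorphism which sends $a$ to $ab$, fixes $b$ and $c$, and sends the
other letters to $1$. Checking on letters, we see that
\begin{equation}
\label{sum}
u\p^m\pi_b = u\pi_b + m(u\pi_a) \qquad (u \in G,\; m \geq 1),
\end{equation}
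so $\per\p \subseteq \ker\pi_a$. Since $b$ commutes with $a$ and $c$, we also
have $a^{-k}ca^k \in \fix\p$ for every $k$.

As $(a,c) \notin I$, there is a homomorphism $\theta: G \to {\rm GL}_2(\Q)$
with
$$a\theta = \begin{pmatrix} 2&0\\ 0&1 \end{pmatrix}, \qquad
c\theta = \begin{pmatrix} 1&1\\ 0&1 \end{pmatrix}$$
which is trivial on the other letters. It maps $\ker\pi_a$ to upper
unitriangular matrices, so the upper right entry defines a homomorphism
$\ker\pi_a \to (\Q,+)$. This sends $a^{-k}ca^k$ to $2^{-k}$. Denominators are
bounded in a finitely generated subgroup of $\Q$, hence neither $\fix\p$ nor
$\per\p$ is finitely generated.

\medskip

(iii) $\Rw$ (iv) $\Rw$ (v). The components of $\Gamma(A,I)$ are the classes
of the equivalence relation $I \cup \Delta_A$, so they are complete. Moreover,
$G$ is always the free product of the graph groups of the components, and a
complete graph gives a free abelian group.

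\medskip

(v) $\Rw$ (i). Let $\p \in \End G$. The formula
$$x \cdot g = (g\p)\inv xg$$
defines a right action of $G$ on itself, and $\fix\p$ is the stabilizer
of $1$. We show first that each of the sets
$$E_i = \{ x \in R_i \mid x \cdot a \in R_i \mbox{ for some }
a \in G_i \setminus \{ 1 \} \}$$
is finite. Take $w$ and $S$ from Lemma \ref{syl} for $B = G_i\p$. Suppose
that $x$ and $y = x \cdot a$ both lie in $R_i$, where
$a \in G_i \setminus \{ 1 \}$. Then
$$a\p = xay\inv,$$
and the normal forms of $x$, $a$ and $y\inv$, written side by side, give the
normal form of $a\p$. Hence $x = w$ or $a \in S$. In the second case, $x$ is
a prefix of the normal form of an element of the finite set $S\p$. Thus $E_i$
is finite. Put $C = |E_1| + \ldots + |E_n|$.

Next we build a graph $Y$ whose vertex set is the orbit $X = 1 \cdot G$. For
each $i$, choose a {\em root} in every $G_i$-orbit contained in $X$, taking
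it in $R_i$ whenever that orbit meets $R_i$. Let $x_i$ denote the root of
$x \cdot G_i$. For each pair $(x,i)$ such that $x \cdot a = x_i$ for some
$a \in G_i \setminus \{ 1 \}$, draw a single edge from $x$ to $x_i$, with
colour $i$ and with one such $a$ as its label. This edge is always present if
$x \neq x_i$. If $x = x_i$, it is a loop, and it is present exactly when $x$
has nontrivial stabilizer in $G_i$. Paths may traverse edges in either
direction. Since the $G_i$ generate $G$, the graph $Y$ is connected.

We count the edges by their origins. If an edge of colour $i$ starts at some
$x \in R_i$, then $x_i \in R_i$ by the choice of roots, and so $x \in E_i$.
There are at most $C$ edges of this kind. The colour of any other edge is
determined by the last syllable of its origin, so at most one of these starts
at each vertex. Therefore
\begin{equation}
\label{count}
\mbox{a finite subgraph of $Y$ with $v$ vertices has at most $v + C$ edges.}
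\end{equation}
Fix a spanning tree $T$ of $Y$. Any $q$ edges outside $T$ have their
endpoints in a finite subtree of $T$, say with $v$ vertices and $v-1$ edges,
and (\ref{count}) gives $q \leq C+1$. So only finitely many edges lie
outside $T$. These include all the loops.

Replace each loop, say of colour $i$ at $x$, by finitely many loops whose
labels generate the stabilizer of $x$ in $G_i$. This is possible because
subgroups of $G_i$ are finitely generated. The new graph $Y'$ still has only
finitely many edges outside $T$, so its fundamental group $F$ at the vertex
$1$ is finitely generated. Label a path by the product of the labels of its
edges, inverting those traversed backwards. A path from $x$ to $y$ with label
$g$ satisfies $x \cdot g = y$, so labels define a homomorphism
$F \to \fix\p$.

It remains to see that this homomorphism is onto. Let $x \in X$, $g \in G_i$
and $y = x \cdot g$. There are paths of length at most one from $x$ and from
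$y$ to their common root $x_i$, with respective labels $a,b \in G_i$. The
element $a\inv gb \in G_i$ stabilizes $x_i$, so it labels a (possibly empty)
sequence of loops at $x_i$. Hence $g = a(a\inv gb)b\inv$ labels a path from
$x$ to $y$. Proceeding syllable by syllable, we find that every $g \in G$
labels a path from $1$ to $1 \cdot g$, and this path is closed if
$g \in \fix\p$. Thus $\fix\p$ is a quotient of $F$, and is finitely
generated.

\medskip

(v) $\Rw$ (ii). Let $\p \in \End G$. By the previous implication, it is
enough to find $N \geq 1$ such that
\begin{equation}
\label{power}
\per\p = \fix\p^N.
\end{equation}
Extend $\p$ linearly to an endomorphism of the algebra $\Q G$. It maps each
$J^k$ into itself. Since $gh - 1 \equiv (g-1) + (h-1)$ modulo $J^2$, the
space $V = J/J^2$ is spanned by the classes of the $a-1$ $(a \in A)$. Let
$K \subseteq \mathbb{C}$ be the splitting field of the characteristic
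polynomial of $\p$ on $V$. As $K$ is a finite extension of $\Q$, its roots of
unity form a finite group. Let $N$ be the order of this group.

For $j \geq 1$, multiplication induces a linear map from $V^{\otimes j}$ onto
$J^j/J^{j+1}$ which commutes with $\p$. So the complex eigenvalues of $\p$ on
$J^j/J^{j+1}$ are products of eigenvalues on $V$, and they lie in $K$. On
$\Q G/J \cong \Q$, the map $\p$ is the identity. Hence, for every $k \geq 1$,
the space $\Q G/J^k$ has finite dimension and all the eigenvalues of $\p$ on
it lie in $K$.

Suppose now that $g\p^m = g$ with $m \geq 1$. The class of $g$ belongs to the
kernel $W$ of $\p^m - 1$ on $\Q G/J^k$, which is invariant under $\p$. The
minimal polynomial of $\p$ on $W$ divides $t^m - 1$, so its roots are simple,
and each is a root of unity in $K$. It therefore divides $t^N - 1$, and
$g\p^N - g \in J^k$. Thus $g\inv(g\p^N) - 1 \in J^k$ for every $k$, and Lemma
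\ref{mag} gives $g\p^N = g$. This proves (\ref{power}).
\qed

The proof of (\ref{power}) uses (v) only through Lemma \ref{mag}. At the cost
of one citation, we therefore get a further statement, valid for all graph
groups.

\begin{Corol}
For every $r \geq 1$ there exists $N_r \geq 1$ such that
$\per\p = \fix\p^{N_r}$ for every endomorphism $\p$ of every graph group
$G(A,I)$ with $|A| \leq r$.
\end{Corol}

\proof
The Magnus map $a \mapsto 1+a$ embeds $G(A,I)$ in the group of units of the
ring of integral power series in the variables $A$, where $ab = ba$ for
$(a,b) \in I$ (see \cite{Wad}). Its $\Q$-linear extension sends $J^k$ to
series with no terms of degree less than $k$. So the conclusion of Lemma
\ref{mag} holds for $G(A,I)$, and (\ref{power}) follows as above. Since
$\dim V \leq r$, we have $[K:\Q] \leq r!$. As $K$ contains a primitive $N$th
root of unity, Euler's function is at most $r!$ at $N$. Only finitely many
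$N$ have this property, and we let $N_r$ be their least common multiple.
\qed

\section{Automorphisms}

The companion theorem on automorphisms follows from the same arguments. A
{\em transitive forest} is a graph in which no four vertices induce a path or
a cycle.

\begin{T}
{\rm \cite[Theorem 4.1]{RSS}}
If $\Gamma(A,I)$ is a finite transitive forest, then Theorem \ref{main}
remains true with $\aut G$ in place of $\End G$.
\end{T}

\proof
Only (i) $\Rw$ (iii) and (ii) $\Rw$ (iii) need attention. Suppose that (iii)
fails and take $a,b,c$ as before. As observed in \cite{RSS}, a letter
$d \neq b$ adjacent to $a$ must be adjacent to $b$, since otherwise $d,a,b,c$
would induce a path or a cycle. So sending $a$ to $ab$ and fixing all the
other letters defines an endomorphism $\p$, and sending $a$ to $ab\inv$
instead defines its inverse. This automorphism satisfies (\ref{sum}) and
fixes every $a^{-k}ca^k$. The homomorphism $\theta$ then shows, as before,
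that neither $\fix\p$ nor $\per\p$ is finitely generated.
\qed

\end{document}
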